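\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathsf{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill Q.E.D.\medskip}

\begin{document}

\title[The supremum of the area functional]{The supremum of the area functional and closed $J$-holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We measure the area of a fixed surface in a compact almost complex manifold with the metrics induced by the taming forms $\bar\omega+dd^c\rho$. Arezzo and Sun proved that a closed surface is $J$-holomorphic if this functional has a critical point. We compute the supremum of the functional for every rectifiable surface. In particular, a piece of surface, however small, has bounded area only if it extends to a closed $J$-holomorphic curve. The proof rests on a Siu-type decomposition of positive pluriharmonic currents on compact almost complex manifolds. In K\"ahler manifolds we compute the supremum for submanifolds of every dimension.
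\end{abstract}

\maketitle

\section{Introduction}

\noindent By Stokes' theorem, a closed $J$-holomorphic curve has the same area for all the metrics induced by cohomologous taming forms. Arezzo-Sun (\cite{AS1}, Theorem 2.5) proved a converse: a closed surface in a compact almost K\"ahler manifold is $J$-holomorphic if its area has a critical point under deformations of the symplectic form by potentials. They later treated integer rectifiable currents of any dimension (\cite{AS2}). Cheng-Karigiannis-Madnick (\cite{CKM}) removed the closedness of the form for compact embedded submanifolds, and obtained analogues for other calibrations.

\noindent For surfaces the area is a concave function of the potential, so a critical point is a global maximum. In this paper we determine the supremum, whether or not it is attained. Its finiteness turns out to force much more than the $J$-invariance of the tangent planes: it produces closed curves.

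\medskip

\noindent We first fix the notation. Let $(M^{2n},J)$ be a compact smooth almost complex manifold without boundary, and let $\bar\omega$ be a $2$-form taming $J$. We do not assume that $\bar\omega$ is closed or compatible with $J$. Put $d^c\rho=-d\rho\circ J$ and
\[
\bar\omega_\rho=\bar\omega+dd^c\rho,\qquad
\bar g_\rho(X,Y)=\tfrac12\big(\bar\omega_\rho(X,JY)+\bar\omega_\rho(Y,JX)\big),\qquad \bar g=\bar g_0 .
\]
Let $\mathcal H$ be the convex set of those $\rho\in C^\infty(M,\R)$ for which $\bar\omega_\rho$ tames $J$. We write $\Ha^2$ and $\Ha^2_\rho$ for the two-dimensional Hausdorff measures of $\bar g$ and $\bar g_\rho$.

\begin{definition}
A \textbf{rectifiable surface} is a pair $(E,\theta)$, where $E\subset M$ is a countably $2$-rectifiable Borel set with $\Ha^2(E)>0$, and $\theta:M\to[0,\infty]$ is a Borel function which is positive exactly on $E$. Its area functional is
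\[
\A(\rho)=\int_E\theta\,d\Ha^2_\rho,\qquad\rho\in\mathcal H .
\]
\end{definition}

\noindent An immersion $F:\Sigma^2\to M$ gives $E=F(\Sigma)$ and $\theta(x)=\#F^{-1}(x)$. No orientation and no condition on the boundary is required. A \emph{closed $J$-curve} is the image $\Gamma$ of a simple $J$-holomorphic map from a closed connected Riemann surface. We denote by $\theta_\Gamma$ the essential supremum of $\theta$ on $\Gamma$. Our main result is the following.

\medskip

\noindent\textbf{Theorem \ref{main}:} {\it Let $(E,\theta)$ be a rectifiable surface in $(M,J,\bar\omega)$. If countably many closed $J$-curves cover $\Ha^2$-almost all of $E$, then
\[
\sup_{\mathcal H}\A=\sum_\Gamma\theta_\Gamma\int_\Gamma\bar\omega ,
\]
the sum being over all closed $J$-curves. Otherwise $\sup_{\mathcal H}\A=+\infty$.}

\medskip

\noindent For example, in $\mathbf{CP}^2$ the graph of $z^2$ over a small disc has supremum twice the area of a line, while the graph of $e^z$ has infinite supremum. The theorem of \cite{AS1} is contained in either part of the next statement.

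\medskip

\noindent\textbf{Corollary \ref{cor}:} {\it (a) Let $F:\Sigma^2\to M$ be a smooth immersion of a connected surface, not necessarily compact. If $\A$ is bounded above, then $F$ is $J$-holomorphic and $F(\Sigma)$ lies in a closed $J$-curve.

\noindent (b) Let $(E,\theta)$ have finite area. Then $\A$ has a critical point if and only if $\theta=\sum_j\lambda_j\mathbf 1_{\Gamma_j}$ almost everywhere, for countably many closed $J$-curves $\Gamma_j$ and constants $\lambda_j>0$. In that case $\A$ is constant.}

\medskip

\noindent A Hahn-Banach argument in the manner of Sullivan (\cite{Su}) and Harvey-Lawson (\cite{HL}) shows that a surface of bounded area is dominated by a positive current $S$ of bidimension $(1,1)$ which is \emph{pluriharmonic}, that is, $S(dd^c\phi)=0$ for all functions $\phi$. Most of the work goes into the structure of such currents.

\medskip

\noindent\textbf{Theorem \ref{siu}:} {\it Let $S$ be a positive pluriharmonic current of bidimension $(1,1)$ on a compact almost complex manifold. Then $S=\sum_j\lambda_j[\Gamma_j]+R$, where the $\Gamma_j$ are at most countably many closed $J$-curves, $\lambda_j>0$, and $R$ is a positive pluriharmonic current giving no mass to sets of finite $\Ha^2$-measure.}

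\medskip

\noindent For closed currents on complex manifolds this follows from Siu's theorem (\cite{Siu}). Dinh-Lawrence (\cite{DL}) treated rectifiable pluriharmonic currents on complex manifolds. The closest result is the recent theorem of Dinh-Nguyen-Nguy\^en (\cite{DNN}), which gives Siu's theorem in full, and in all bidimensions, for pluriharmonic currents on compact K\"ahler manifolds. It contains the K\"ahler case of Theorem \ref{siu}. Its proof uses the duality of the pseudoeffective and movable cones, which has no counterpart in our setting. For earlier work on Lelong numbers and decompositions of currents in almost complex manifolds see \cite{El} and \cite{TWZZ}.

\noindent Our proof is a direct estimate on $M\times M$. It is inspired by the energy of Forn\ae ss-Sibony (\cite{FS}) and by the study of $S\otimes S$ near the diagonal in \cite{DNS}. We show that $f(\nu)\nu S$ is closed for every bounded Borel function $f$ of the Lelong number $\nu$. This reduces the problem to integral cycles, whose regularity is due to Rivi\`ere-Tian (\cite{RT}) and, in the generality needed here, to De Lellis-Spadaro-Spolaor (\cite{DSS}).

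\medskip

\noindent In higher dimensions, let $\A$ denote the volume. We prove that a submanifold of bounded volume has $J$-invariant tangent spaces (Proposition \ref{tangent}). In the K\"ahler case we again find the supremum.

\medskip

\noindent\textbf{Theorem \ref{kahler}:} {\it Let $(M,J,\bar\omega)$ be compact K\"ahler and let $F:\Sigma^k\to M$ be a smooth immersion of a connected manifold, $k\ge1$. Let $Y$ be the smallest compact analytic set containing $F(\Sigma)$, and $l=\dim_\C Y$. If $k<2l$, then $\sup_{\mathcal H}\A=+\infty$. If $k=2l$, then $\sup_{\mathcal H}\A=\theta_Y\int_Y\bar\omega^l/l!$, where $\theta_Y$ is the essential supremum of $\#F^{-1}$ on $Y$.}

\medskip

\noindent The key step here is a known one: it is Ou's use (\cite{Ou}, Section 6; see also \cite{CP}) of Demailly's mass concentration (\cite{D2}) along Zariski dense germs. For $k>2$ the volume need not be concave, so this theorem complements \cite{AS2} and \cite{CKM} but does not contain them. We do not determine the supremum for $k>2$ outside the K\"ahler case.

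\medskip

\noindent Section 2 collects basic facts on pluriharmonic currents, and Section 3 contains the main estimate. We deduce the decomposition in Section 4 and the results on surfaces in Section 5. Section 6 deals with higher dimensions, and Appendix A with a lemma on Riesz kernels.

\section{Pluriharmonic currents and Lelong numbers}

\noindent Embed $(M,\bar g)$ isometrically in $\R^N$, with $N\ge3$. The Euclidean product is extended bilinearly to $\C^N$. Let $\mathbb P$ be the bundle of pairs $(x,P)$, where $P\subset T_xM$ is a $J$-invariant $2$-plane. We also write $P$ for the orthogonal projection of $\R^N$ onto this plane, and $z^\perp=z-Pz$. Given an orthonormal basis $e,Je$ of $P$, put
\[
\xi=(e-iJe)/\sqrt2,\qquad\text{so that}\quad\xi\cdot\bar\xi=1,\quad\xi\cdot\xi=0 .
\]
The plane $P$ determines $\xi$ up to a phase.

\noindent A positive current of bidimension $(1,1)$ is a current of the form
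\[
S(\Omega)=\int_{\mathbb P}\Omega(e,Je)\,dm,
\]
where $m$ is a finite positive measure on $\mathbb P$. Its mass measure $\mu$ is the projection of $m$ to $M$. Until the end of Section 4 we fix such an $S$ and assume that it is pluriharmonic. Constants $C$ depend only on the embedding, on $J$ and on $\mu(M)$.

\begin{lemma}\label{basic}
There is a smooth map $h:\mathbb P\to\R^N$, with $h(x,P)\perp P$, such that for $\phi\in C^\infty(\R^N)$
\begin{equation}\label{L}
L\phi:=\tfrac12\,dd^c\phi(e,Je)=D^2\phi(\xi,\bar\xi)+h\cdot\nabla\phi .
\end{equation}
Moreover, $S$ is closed if and only if the distribution
\begin{equation}\label{V}
V(X)=\int(\operatorname{div}_PX+2h\cdot X)\,dm,\qquad X\in C^\infty(\R^N,\R^N),
\end{equation}
vanishes. The same criterion holds for any positive current.
\end{lemma}

\pf Let $\bar\nabla$ be the Levi-Civita connection of $M$ and $B$ its second fundamental form. Differentiating $d^c\phi=-d\phi\circ J$ gives (\ref{L}) with
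\[
2h=B(e,e)+B(Je,Je)+(\bar\nabla_{Je}J)e-(\bar\nabla_eJ)Je .
\]
The endomorphisms $\bar\nabla_vJ$ and $J\bar\nabla_vJ$ are skew, so $(\bar\nabla_vJ)w$ is orthogonal to $w$ and $Jw$. Hence $h\perp P$. Every $1$-form on $M$ can be written as $\alpha=\sum X_i\,d^cx_i$, and then $d\alpha(e,Je)=\operatorname{div}_PX+2h\cdot X$. Thus $V(X)=S(d\alpha)$. \epf

\noindent Pluriharmonicity means that $\int L\phi\,dm=0$ for all $\phi$. For $x,y\in M$ and $\ep>0$ we write
\[
z=x-y,\qquad r=|z|,\qquad\tau=r^2/2,\qquad\tau_\ep=\tau+\ep .
\]
The next lemma is the usual monotonicity formula (cf. \cite{Sk}, \cite{Si}). It needs only gradient vector fields.

\begin{lemma}\label{density}
For every $y\in M$ we have
\begin{equation}\label{mono}
\mu(B_t(y))\le Ct^2,\qquad\int\frac{\ep}{\tau_\ep^2}\,d\mu(x)\le C,\qquad\int\frac{|z^\perp|^2}{r^4}\,dm(x,P)\le C,
\end{equation}
and the Lelong number $\nu(y)=\lim_{t\to0}\mu(B_t(y))/\pi t^2$ exists.
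\end{lemma}

\pf Put $p=|z^\perp|^2/2=\tau-|z\cdot\xi|^2$. For a smooth function $G$,
\[
L(G(\tau))=G'+\tau G''-pG''+G'\,z\cdot h .
\]
Since $h\perp P$, we have $|z\cdot h|\le C\sqrt p$. Therefore
\[
L\log\tau_\ep=\frac{\ep+p}{\tau_\ep^2}+\frac{z\cdot h}{\tau_\ep}\ge\frac{\ep+p/2}{\tau_\ep^2}-C .
\]
Integration gives (\ref{mono}): take $\ep=t^2$ for the first bound and let $\ep\to0$ for the third. In particular $\mu$ has no atoms.

\noindent Now take $\chi\in C_c^\infty([0,\infty))$ with integral $1$, and define $G$ by $\tau G'(\tau)=\int_0^{\tau/t}\chi$. Then $G'+\tau G''=\chi(\tau/t)/t$, and $\tau|G'|+\tau^2|G''|$ is bounded independently of $t$. By dominated convergence,
\[
\lim_{t\to0}\frac1t\int\chi(\tau/t)\,d\mu=-\int\Big(\frac p{\tau^2}+\frac{z\cdot h}{\tau}\Big)dm .
\]
The right side does not depend on $\chi$. Approximating $\mathbf 1_{[0,1]}$ from above and below shows that $\nu(y)$ exists. \epf

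\noindent For $0<s\le\frac12$ and $0<\ep\le1$ we shall use the kernel
\[
K=K(\tau)=\tau_\ep^{\,s-1}.
\]
The first bound in (\ref{mono}) and the layer-cake formula
\begin{equation}\label{layer}
\int K\,d\mu(x)=(1-s)\int_0^\infty\mu\{\tau<t\}\,(t+\ep)^{s-2}\,dt
\end{equation}
give, uniformly in $y$, $s$ and $\ep$,
\begin{equation}\label{Kbound}
s\int K\,d\mu(x)\le C .
\end{equation}

\section{An energy estimate on $M\times M$}

\noindent For distributions $T,T'$ on $\R^N$ supported in $M$, put
\[
\langle T,T'\rangle_{s,\ep}=(T\otimes\overline{T'})(K).
\]
For vector-valued distributions we sum over the components. By Lemma \ref{riesz} this Hermitian form is nonnegative, and we write $\|\cdot\|_{s,\ep}$ for the associated seminorm. Define a $\C^N$-valued distribution by
\[
W(f)=\int\big(\xi\,(\bar\xi\cdot\nabla f)+hf\big)\,dm .
\]
Since $2\operatorname{Re}(\xi\otimes\bar\xi)=P$, the components of (\ref{V}) are $V_i=2\operatorname{Re}W_i$. Hence $\|V\|_{s,\ep}\le2\|W\|_{s,\ep}$.

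\medskip

\noindent Let $(y,P')$ be a second point of $\mathbb P$, with corresponding $\eta$, $h'$ and $z^{\perp'}=z-P'z$ in place of $\xi$, $h$ and $z^\perp$. Double integrals are taken with respect to $m\otimes m$. Set
\begin{gather*}
a=z\cdot\xi,\qquad b=z\cdot\eta,\qquad c=\xi\cdot\bar\eta,\\
\beta=\sqrt{1-|c|^2},\qquad\kappa=|z^\perp|+|z^{\perp'}|+r^2,\\
D=(1+z\cdot h)(1-z\cdot h')-|c|^2,\\
Q=|a\eta-b\xi|^2+(z\cdot h)|b|^2-(z\cdot h')|a|^2 .
\end{gather*}
The quantities $\beta,\kappa,D,Q$ do not depend on the phases of $\xi$ and $\eta$, and $\beta$ measures the angle between $P$ and $P'$. By (\ref{mono}), the set $\{r=0\}$ is null and
\begin{equation}\label{kappa}
\iint\kappa^2r^{-4}<\infty .
\end{equation}

\begin{lemma}\label{identity}
We have $\ 2\|W\|_{s,\ep}^2=\displaystyle\iint(K''Q+2K'D)$.
\end{lemma}

\pf By definition, $\|W\|^2_{s,\ep}=\iint I$, where
\[
I=-K''c\,\bar ab-K'|c|^2+K'\bar a\,(\xi\cdot h')-K'b\,(\bar\eta\cdot h)+K\,h\cdot h' .
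\]
Let $L_x$ and $L_y$ denote (\ref{L}) acting in $(x,P)$ and in $(y,P')$. Then
\begin{align*}
L_x[K(1-z\cdot h')]={}&\big(K''|a|^2+K'(1+z\cdot h)\big)(1-z\cdot h')\\
&-2K'\operatorname{Re}(\bar a\,\xi\cdot h')-K\,h\cdot h',\\
L_y[K(1+z\cdot h)]={}&\big(K''|b|^2+K'(1-z\cdot h')\big)(1+z\cdot h)\\
&+2K'\operatorname{Re}(b\,\bar\eta\cdot h)-K\,h\cdot h'.
\end{align*}
Both expressions have zero integral, since $S$ is pluriharmonic in each variable. Their sum with $2\operatorname{Re}I$ is $K''Q+2K'D$. \epf

\noindent For a linear complex subspace of $\C^N$ one has $D\ge0$ and $\tau D\ge Q$. The next lemma controls the errors caused by the variation of $J$ and by the embedding.

\begin{lemma}\label{pointwise}
On $\mathbb P\times\mathbb P$ we have
\[
D\ge\tfrac12\beta^2-Cr^2,\qquad\tau D-Q\ge-Cr^2\kappa(\beta+\kappa).
\]
\end{lemma}

\pf Choose the phases so that $c\ge0$. Then $|\xi-\eta|^2=2(1-c)\le2\beta^2$. Put
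\[
p=\tau-|a|^2=\tfrac12|z^\perp|^2,\qquad p'=\tau-|b|^2=\tfrac12|z^{\perp'}|^2 .
\]
We have $r^2\le\kappa\le Cr$ and $p+p'\le\kappa^2$. Since $h$ is Lipschitz and $h\perp P$,
\[
|h-h'|\le C(\beta+r),\qquad|z\cdot h|+|z\cdot h'|\le C\kappa .
\]
Also $|p-p'|\le(|a|+|b|)|a-b|\le Cr^2\beta$. The first inequality follows from
\[
D=\beta^2+z\cdot(h-h')-(z\cdot h)(z\cdot h').
\]
For the second, write
\begin{align*}
\tau D-Q={}&\big(\tau\beta^2-|a\eta-b\xi|^2\big)\\
&+p'\,z\cdot(h-h')+(p'-p)\,z\cdot h'-\tau(z\cdot h)(z\cdot h').
\end{align*}
Each term on the last line is $O(r^2\kappa(\beta+\kappa))$. It remains to bound the first bracket from below.

\noindent We claim that
\begin{equation}\label{isotropic}
|\xi\cdot\eta|\le Cr(\beta+r).
\end{equation}
Indeed, $\eta$ is within $Cr$ of $T^{1,0}_xM\subset\C^N$. So $\xi-\eta=w_0+w_1$ with $w_0\in T^{1,0}_xM$, $|w_0|\le\sqrt2\beta$ and $|w_1|\le Cr$. As $w_0\cdot w_0=0$, we get $-2\xi\cdot\eta=2w_0\cdot w_1+w_1\cdot w_1$, which proves (\ref{isotropic}).

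\noindent Let $v=\eta-c\xi$. Then
\[
v\cdot\bar\xi=0,\qquad|v|=\beta,\qquad v\cdot\xi=\xi\cdot\eta,\qquad v\cdot v=-2c\,\xi\cdot\eta .
\]
The decomposition $a\eta-b\xi=av-(z\cdot v)\xi$ is orthogonal for the Hermitian product. Therefore the bracket equals $p\beta^2-|z\cdot v|^2$.

\noindent For a real vector $u$ one has $|u\cdot v|^2\le\frac12|u|^2(|v|^2+|v\cdot v|)$. To see this, multiply $v$ by a phase making $u\cdot v$ real, and use $2|\operatorname{Re}v|^2=|v|^2+\operatorname{Re}(v\cdot v)$. Since $z=\bar a\xi+a\bar\xi+z^\perp$, we have $z\cdot v=z^\perp\cdot v+\bar a\,\xi\cdot\eta$. Taking $u=z^\perp$, we obtain
\[
|z\cdot v|^2\le p\beta^2+2p\,|\xi\cdot\eta|+2r\kappa\beta\,|\xi\cdot\eta|+r^2|\xi\cdot\eta|^2 .
\]
By (\ref{isotropic}) the last three terms are $O(r^2\kappa(\beta+\kappa))$. \epf

\begin{proposition}\label{energy}
The quantity
\[
\mathcal E(s)=\sup_{0<\ep\le1}\Big(s\,\|W\|^2_{s,\ep}+s^2\iint\tau_\ep^{s-2}\beta^2\Big)
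\]
tends to $0$ as $s\to0$.
\end{proposition}

\pf Inserting the derivatives of $K$ in Lemma \ref{identity} gives
\[
\frac2{1-s}\|W\|^2_{s,\ep}+\iint\tau_\ep^{s-3}\Big[(s\tau+2\ep)D+(2-s)(\tau D-Q)\Big]=0 .
\]
We apply Lemma \ref{pointwise} and note that $s\tau+2\ep\ge s\tau_\ep$. Two of the error terms,
\[
\tau_\ep^{s-3}(s\tau+2\ep)r^2\le C\big(sK+\ep\tau_\ep^{-2}\big)\qquad\text{and}\qquad\tau_\ep^{s-3}r^2\kappa^2\le C\kappa^2r^{-4},
\]
have bounded integrals by (\ref{mono}), (\ref{Kbound}) and (\ref{kappa}). Hence
\[
\|W\|^2_{s,\ep}+s\iint\tau_\ep^{s-2}\beta^2\le C+C\iint\tau_\ep^{s-2}\kappa\beta .
\]
Fix $\delta>0$. The part of the last integral where $r\ge\delta$ is at most a constant $C_\delta$ independent of $s$ and $\ep$. Where $r<\delta$ we use $C\kappa\beta\le\frac s2\beta^2+\frac{C^2}{2s}\kappa^2$, and absorb the first term on the left. After multiplying by $s$ we find
\[
\mathcal E(s)\le sC_\delta+C\iint_{\{r<\delta\}}\kappa^2r^{-4}.
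\]
Let $s\to0$ and then $\delta\to0$, using (\ref{kappa}). \epf

\section{Closed $J$-curves in pluriharmonic currents}

\noindent We use two results from geometric measure theory. The first is Allard's rectifiability theorem (\cite{Si}, Theorem 42.4): a varifold with locally bounded first variation and almost everywhere positive density is rectifiable. The second says that a closed integer rectifiable $2$-current in a compact almost Hermitian manifold, whose tangent planes are positively oriented complex lines, is a finite sum of closed $J$-curves with positive integer coefficients. This follows from \cite{DSS}; see \cite{DW}, Section 4, for this formulation.

\noindent We also recall that a closed $J$-curve is a connected smooth surface off a finite set, and that distinct closed $J$-curves meet in a finite set (\cite{MS}, Section 2.4 and Appendix E).

\begin{theorem}\label{siu}
Let $S$ be a positive pluriharmonic current of bidimension $(1,1)$ on a compact almost complex manifold. Then
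\[
S=\sum_j\lambda_j[\Gamma_j]+R,
\]
where the $\Gamma_j$ are at most countably many distinct closed $J$-curves, $\lambda_j>0$, and $R=\mathbf 1_{\{\nu=0\}}S$ is a positive pluriharmonic current giving no mass to sets of finite $\Ha^2$-measure.
\end{theorem}

\noindent The proof uses a smooth approximation of $\nu$. From now on let $\ep=e^{-1/s^2}$, and define on $\R^N$
\[
u_s(x)=\frac s{2\pi}\int K\,d\mu(y).
\]

\begin{lemma}\label{approx}
The functions $u_s$ are uniformly bounded on $M$, and as $s\to0$:
\begin{enumerate}
\item $u_s\to\nu$ at every point of $M$;
\item $\int|P\nabla u_s|\,dm\to0$;
\item $V(u_sX)\to0$ for every smooth vector field $X$.
\end{enumerate}
\end{lemma}

\pf The bound is (\ref{Kbound}). Since $\ep^s\to0$, for each $\delta>0$ we have $s\int_0^\delta t(t+\ep)^{s-2}dt\to1$ and $s\int_\delta^\infty(t+\ep)^{s-2}dt\to0$. Now (1) follows from (\ref{layer}) and $\mu\{\tau<t\}=2\pi\nu t+o(t)$.

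\medskip

\noindent For (2), choose a Borel field $U(x,P)\in P$ with $|U|\le1$ and $U\cdot\nabla u_s=|P\nabla u_s|$. For fixed $(x,P)$, evaluate (\ref{V}) on the vector field $y\mapsto KU$. This gives
\[
\int K'\,z\cdot U\,dm(y,P')=-V(KU)+\int\big(K'\,z^{\perp'}\cdot U+2K\,h'\cdot U\big)\,dm(y,P').
\]
The vectors $z^{\perp'}$ and $h'$ are orthogonal to $P'$, and $U$ is within $2\beta$ of $P'$. So the last integrand is at most $C\tau_\ep^{s-2}\beta(\kappa+\tau_\ep)$ in absolute value.

\noindent Let $\sigma$ be the projection of the vector measure $Um$ to $M$. Integrating in $(x,P)$, we obtain
\[
\int|P\nabla u_s|\,dm\le s\,|\langle V,\sigma\rangle_{s,\ep}|+Cs\iint\tau_\ep^{s-2}\beta(\kappa+\tau_\ep).
\]
Since $|\sigma|\le\mu$, (\ref{Kbound}) gives $\|\sigma\|_{s,\ep}^2\le\|\mu\|^2_{s,\ep}\le C/s$. By (\ref{kappa}), the integral $\iint\tau_\ep^{s-2}(\kappa+\tau_\ep)^2$ is bounded. By the Cauchy-Schwarz inequality both terms are at most $C\,\mathcal E(s)^{1/2}$, and Proposition \ref{energy} applies.

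\medskip

\noindent For (3), note that $V(u_sX)=\frac s{2\pi}\sum_i\langle X_iV_i,\mu\rangle_{s,\ep}$. By Lemma \ref{riesz},
\[
|V(u_sX)|\le C_X\,s\,\|\mu\|_{s,\ep}\sup_{0<\ep'\le1}\|V\|_{s,\ep'}\le C_X'\,\mathcal E(s)^{1/2}\to0 .
\]
\epf

\noindent\textbf{Proof of Theorem \ref{siu}:} For every smooth vector field $X$,
\[
V(u_sX)=\int u_s\,(\operatorname{div}_PX+2h\cdot X)\,dm+\int X\cdot P\nabla u_s\,dm .
\]
Let $s\to0$. By Lemmas \ref{approx} and \ref{basic}, the current $\nu S$ is closed.

\noindent Next let $f\in C^\infty(\R)$. Testing the closedness of $\nu S$ on the field $f(u_s)X$ gives
\[
\int\nu f(u_s)(\operatorname{div}_PX+2h\cdot X)\,dm=-\int\nu f'(u_s)\,X\cdot P\nabla u_s\,dm\longrightarrow0 .
\]
So $f(\nu)\nu S$ is closed. The class of functions $f$ with this property is stable under bounded pointwise limits, and hence contains all bounded Borel functions. In particular, for each $\lambda>0$ the currents
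\[
T=\mathbf 1_{\{\nu>\lambda\}}\,\nu^{-1}S\qquad\text{and}\qquad\nu T=\mathbf 1_{\{\nu>\lambda\}}S
\]
are closed.

\noindent Consider the varifold $\mathbf 1_{\{\nu>\lambda\}}\nu^{-1}m$ in $\R^N$. It has bounded first variation, by Lemma \ref{basic} applied to $T$. By the Lebesgue-Besicovitch differentiation theorem, its density is $\nu^{-1}\cdot\nu=1$ almost everywhere. By Allard's theorem it is rectifiable, with multiplicity one. Thus $T$ is an integer rectifiable cycle whose tangent planes are positively oriented complex lines. Hence it is a finite sum of distinct closed $J$-curves.

\noindent Since $\nu T$ is closed, the constancy theorem shows that $\nu$ is almost everywhere constant on each of these curves. Letting $\lambda\to0$, we obtain $\mathbf 1_{\{\nu>0\}}S=\sum_j\lambda_j[\Gamma_j]$. This current is closed, so $R$ is pluriharmonic. Finally, a set of finite $\Ha^2$-measure on which $\mu$ has density zero is $\mu$-null (\cite{Si}, Theorem 3.2). \epf

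\section{Boundedness of $\A$ and $J$-holomorphicity}

\noindent We now return to the area functional.

\begin{theorem}\label{main}
Let $(E,\theta)$ be a rectifiable surface in $(M,J,\bar\omega)$. If countably many closed $J$-curves cover $\Ha^2$-almost all of $E$, then
\[
\sup_{\mathcal H}\A=\sum_\Gamma\theta_\Gamma\int_\Gamma\bar\omega .
\]
Otherwise $\sup_{\mathcal H}\A=+\infty$.
\end{theorem}

\pf On a closed $J$-curve the area form of $\bar g_\rho$ is $\bar\omega_\rho$. So if $E$ is covered as in the statement, Stokes' theorem gives
\begin{equation}\label{upper}
\A(\rho)=\sum_\Gamma\int_\Gamma\theta\,\bar\omega_\rho\le\sum_\Gamma\theta_\Gamma\int_\Gamma\bar\omega_\rho=\sum_\Gamma\theta_\Gamma\int_\Gamma\bar\omega .
\end{equation}
It remains to assume that $\Lambda=\sup_{\mathcal H}\A$ is finite, and to prove that $E$ is covered and that $\Lambda$ is at least the right side of (\ref{upper}). Note that $\Lambda>0$.

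\noindent Let $\mathcal B$ be the Banach space of continuous $J$-invariant symmetric $2$-tensors on $M$, and $\mathcal B^+$ the open cone of positive definite ones. For $\gamma\in\mathcal B^+$ put
\[
\mathbf a(\gamma)=\int_E\sqrt{\det(\gamma|_{T_xE})}\;\theta\,d\Ha^2,
\]
with the determinant taken relative to $\bar g$. Thus $\A(\rho)=\mathbf a(\bar g_\rho)$. The functional $\mathbf a$ is continuous, increasing and homogeneous of degree one. It is concave, because $\sqrt{\det}$ is concave on positive $2\times2$ matrices.

\noindent The set $\mathcal U=\{\gamma\in\mathcal B^+:\mathbf a(\gamma)>\Lambda\}$ is therefore nonempty, open and convex. It is disjoint from the affine space $\{\bar g_\rho:\rho\in C^\infty(M,\R)\}$. By the Hahn-Banach theorem there is a continuous linear functional $\ell$ which is constant on this affine space and satisfies $\ell>\ell(\bar g)$ on $\mathcal U$.

\noindent Since $\mathcal U$ is stable under adding semipositive tensors, $\ell$ is nonnegative on them. As $\ell\ne0$, it follows that $\ell(\bar g)>0$, and we normalize so that $\ell(\bar g)=\Lambda$. If $\gamma\in\mathcal B^+$ and $t>\Lambda/\mathbf a(\gamma)$, then $t\gamma\in\mathcal U$ and so $t\ell(\gamma)>\Lambda$. Therefore
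\begin{equation}\label{dominate}
\ell\ge\mathbf a\qquad\text{on }\mathcal B^+ .
\end{equation}

\noindent Regard $\gamma$ as the function $(x,P)\mapsto\gamma(e,e)$ on $\mathbb P$. Then $\bar g$ is the constant $1$, so the positive functional $\ell$ extends to a positive measure $m$ on $\mathbb P$ of mass $\Lambda$. The associated current $S$ is pluriharmonic, since $S(dd^c\phi)=\ell(\bar g_\phi)-\ell(\bar g)=0$.

\noindent Taking $\gamma=f\bar g$ in (\ref{dominate}), with $f$ positive and continuous, shows that $\mu\ge\theta\,\Ha^2$ as measures. The set $E$ is a countable union of sets of finite $\Ha^2$-measure, so Theorem \ref{siu} gives
\[
\theta\le\sum_j\lambda_j\mathbf 1_{\Gamma_j}\qquad\Ha^2\text{-almost everywhere}.
\]
Thus the $\Gamma_j$ cover almost all of $E$, we have $\theta_{\Gamma_j}\le\lambda_j$, and $\theta_\Gamma=0$ for all other curves. Finally,
\[
\Lambda=\mu(M)\ge\sum_j\lambda_j\int_{\Gamma_j}\bar\omega\ge\sum_\Gamma\theta_\Gamma\int_\Gamma\bar\omega .
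\]
\epf

\begin{corollary}\label{cor}
(a) Let $F:\Sigma^2\to M$ be a smooth immersion of a connected surface. If $\A$ is bounded above, then $F$ is $J$-holomorphic and $F(\Sigma)$ lies in a closed $J$-curve.

\noindent (b) Let $(E,\theta)$ have finite area. Then $\A$ has a critical point if and only if $\theta=\sum_j\lambda_j\mathbf 1_{\Gamma_j}$ almost everywhere, for countably many closed $J$-curves $\Gamma_j$ and constants $\lambda_j>0$. In that case $\A$ is constant.
\end{corollary}

\pf (a) By Theorem \ref{main}, almost all tangent planes of $F$ are tangent to closed $J$-curves. By continuity all of them are $J$-invariant. Moreover $F^{-1}(\Gamma)$ has positive measure for some closed $J$-curve $\Gamma$. By unique continuation (\cite{MS}, Lemma 2.4.3), every accumulation point of this closed set is an interior point. Since $\Sigma$ is connected, $F^{-1}(\Gamma)=\Sigma$.

\noindent (b) By concavity, a critical point $\rho$ is a global maximum. By Theorem \ref{main}, $E$ is covered by closed $J$-curves and equality holds in (\ref{upper}). Hence $\theta=\theta_\Gamma$ almost everywhere on each $\Gamma$. Conversely, for such a $\theta$ equality holds in (\ref{upper}) for every $\rho$. \epf

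\section{K\"ahler manifolds and submanifolds of any dimension}

\noindent In this section $F:\Sigma^k\to M$ is a smooth immersion of a connected manifold, $k\ge1$, and $\A(\rho)$ is the volume of $F^*\bar g_\rho$. The first statement holds for any $(M,J,\bar\omega)$. Its test function is a variant of the squared distance used in \cite{AS1}.

\begin{proposition}\label{tangent}
If $\A$ is bounded above, then all tangent spaces of $F$ are $J$-invariant.
\end{proposition}

\pf Otherwise there are a small embedded piece $\Delta$ of $\Sigma$ and a function $f\in C^\infty(M)$ vanishing on $\Delta$ such that $d^cf|_{T\Delta}\not\equiv0$. For $\psi=\sqrt{\delta^2+f^2}$,
\[
dd^c\psi=\frac f\psi\,dd^cf+\frac{\delta^2}{\psi^3}\,df\wedge d^cf .
\]
The first term is bounded independently of $\delta$, and the second is semipositive. So $t\psi\in\mathcal H$ for some $t>0$ independent of $\delta$. On $T\Delta$ we have $\bar g_{t\psi}=\bar g+t\delta^{-1}(d^cf)^2$. Hence $\A(t\psi)\to\infty$ as $\delta\to0$. \epf

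\begin{theorem}\label{kahler}
Let $(M,J,\bar\omega)$ be compact K\"ahler. Let $Y$ be the smallest compact analytic set containing $F(\Sigma)$, and $l=\dim_\C Y$. If $k<2l$, then $\sup_{\mathcal H}\A=+\infty$. If $k=2l$, then
\[
\sup_{\mathcal H}\A=\theta_Y\int_Y\frac{\bar\omega^l}{l!},
\]
where $\theta_Y$ is the essential supremum of $\#F^{-1}$ on $Y$.
\end{theorem}

\noindent We need a standard extension argument, of the kind used in \cite{DP}. Let $\chi_A$ be a smooth convex function on $\R$ which is constant near $-\infty$ and equals the identity on $[-A,\infty)$.

\begin{lemma}\label{extend}
Let $Y\subset M$ be an irreducible analytic set, and $Z\subsetneq Y$ an analytic subset containing its singular points. Let $u$ be smooth on $Y\setminus Z$, with $\bar\omega+dd^cu>0$ there, and $u\to-\infty$ at $Z$. Then $\chi_A(u)$ is the restriction to $Y$ of some $\rho_A\in\mathcal H$.
\end{lemma}

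\pf The function $\chi_A(u)$ is constant near $Z$, and $\bar\omega+dd^c\chi_A(u)>0$ on $Y\setminus Z$. If $Y=M$ we are done. Otherwise extend it to $u_1\in C^\infty(M)$, constant near $Z$.

\noindent Let $\sigma$ be obtained by patching, with a partition of unity, sums of squared moduli of local generators of the ideal of $Y$. At points of $Y$ the form $dd^c\sigma$ is semipositive, and at regular points its kernel is $TY$. So for large $t_1$ the form $\bar\omega+dd^c(u_1+t_1\sigma)$ is positive along $Y$, and hence near $Y$.

\noindent By \cite{DP}, Lemma 2.1, there is a function $\psi$, smooth on $M\setminus Y$ and tending to $-\infty$ at $Y$, with $dd^c\psi\ge-C\bar\omega$. Take for $\rho_A$ a regularized maximum of $u_1+t_1\sigma$ and $t_2\psi+t_3$, with $t_2>0$ small and $t_3$ large. \epf

\noindent\textbf{Proof of Theorem \ref{kahler}:} If $k=2l$, the tangent spaces of $F$ are complex, since $F$ maps a dense open set into the $l$-dimensional regular part of $Y$. If $k<2l$, we may assume the same by Proposition \ref{tangent}. So $F$ is a holomorphic immersion of a connected complex manifold of dimension $q=k/2$. It follows that $Y$ is irreducible, and that no open piece of $\Sigma$ is mapped into a proper analytic subset of $Y$.

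\noindent Resolve the singularities of $Y$ by blow-ups with smooth centres. We obtain a compact manifold $\tilde Y$ and a map $\pi:\tilde Y\to Y$ which is biholomorphic over $Y\setminus Z_0$, for a proper analytic subset $Z_0$. There is a smooth function $\psi$ on $Y\setminus Z_0$, tending to $-\infty$ at $Z_0$, such that
\[
\omega_\delta=\bar\omega+\delta\,dd^c\psi
\]
extends to a K\"ahler form on $\tilde Y$ for all small $\delta>0$. Namely, $\psi$ is the logarithm of the norm of the canonical section of a suitable effective exceptional divisor. If $Y$ is smooth, take $Z_0=\emptyset$ and $\psi=0$.

\medskip

\noindent\emph{The case $q=l$.} The upper bound follows from Stokes' theorem on $Y$. For any positive integer $j\le\theta_Y$, there is a closed ball in $Y\setminus Z_0$ over which $F$ has at least $j$ sheets. By Yau's theorem (\cite{Y}), there is a K\"ahler form $\omega_\delta+dd^cv$ on $\tilde Y$ which has a fraction $1-\delta$ of its volume in that ball. Apply Lemma \ref{extend} to $u=\delta\psi+v$. For large $A$,
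\[
\A(\rho_A)\ge j(1-\delta)\int_{\tilde Y}\frac{\omega_\delta^l}{l!}.
\]
As $\delta\to0$, the right side tends to $j\int_Y\bar\omega^l/l!$.

\medskip

\noindent\emph{The case $q<l$.} We follow \cite{D2} and \cite{Ou} to construct potentials with large Lelong numbers on $\Sigma$. Fix $\delta$ and put $\tilde\omega=\omega_\delta$. Choose coordinates $w=(w',w'')\in\C^q\times\C^{l-q}$ on $Y\setminus Z_0$, defined near the closed unit ball $\bar B$, such that $\Delta=B\cap\{w''=0\}$ is an embedded piece of $\Sigma$. For an integer $d\ge1$ set
\[
\phi_\ep=t\log\Big(\sum_{i\le q}|w_i|^{2d}+|w''|^2+\ep\Big),\qquad t=t_0\,d^{-q/l}.
\]
This is $t$ times the pullback of a Fubini-Study potential by a map of degree $d^q$. Hence $\int_{\C^l}(dd^c\phi_\ep)^l=c_l\,t^ld^q=c_l\,t_0^l$, with $c_l$ depending only on $l$. Fix $t_0>0$ so that this number is less than $\int_{\tilde Y}\tilde\omega^l$.

\noindent By Yau's theorem there are K\"ahler forms $\tilde\omega+dd^cv_\ep$ with $\sup v_\ep=0$ and $(\tilde\omega+dd^cv_\ep)^l\ge(dd^c\phi_\ep)^l$ on $B$. The comparison principle gives $v_\ep\le\phi_\ep+C$ on $B$, with $C$ independent of $\ep$. An $L^1$ limit point $v$, as $\ep\to0$, is $\tilde\omega$-plurisubharmonic and satisfies $v\le\phi_0+C$ on $B$.

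\noindent Demailly's regularization (\cite{D1}, Proposition 3.7) provides quasi-plurisubharmonic functions $v_j$, smooth outside proper analytic sets where they have logarithmic poles, such that
\[
\tilde\omega+dd^cv_j\ge-o(1)\,\tilde\omega,\qquad v_j(w)\le\sup_{|\zeta-w|<r}v(\zeta)+C\Big(1+\frac{|\log r|}j\Big)
\]
for small $|w|$ and $r$. Take $w=(w',0)$ and $r=|w'|^d$. For $j$ large we get $v_j(w',0)\le td\log|w'|+O(1)$.

\noindent The function $u=\delta\psi+v_j/2$ satisfies the hypotheses of Lemma \ref{extend}, with $Z$ the union of $Z_0$ and the image of the poles of $v_j$. Since $\Delta\not\subset Z$, the restriction $u|_\Delta$ is an $\bar\omega$-plurisubharmonic function which is not identically $-\infty$. Its Lelong number at $0$ is at least $td/2$. As $\rho_A\to u$ in $L^1_{\rm loc}(\Delta)$, Lelong's inequality gives
\[
\liminf_{A\to\infty}\int_\Delta\bar\omega_{\rho_A}\wedge\bar\omega^{q-1}\ge c_0\,td=c_0\,t_0\,d^{1-q/l},
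\]
where $c_0>0$ does not depend on $d$. Finally $\rho_A/2\in\mathcal H$, and
\[
\bar\omega_{\rho_A/2}^{\,q}=2^{-q}(\bar\omega+\bar\omega_{\rho_A})^q\ge2^{-q}\,\bar\omega_{\rho_A}\wedge\bar\omega^{q-1}.
\]
Letting $d\to\infty$ shows that $\A$ is unbounded. \epf

\appendix
\section{}

\noindent We prove the two properties of the kernel $K=(|x-y|^2/2+\ep)^{s-1}$ that were used in Sections 3 and 4. Recall that $N\ge3$, $0<s\le\frac12$ and $0<\ep\le1$.

\begin{lemma}\label{riesz}
The form $\langle\cdot,\cdot\rangle_{s,\ep}$ is nonnegative on distributions $T$ supported in $M$. For each $f\in C^\infty(\R^N)$ there is a constant $C_f$, independent of $s$ and $T$, such that
\[
\sup_\ep\|fT\|_{s,\ep}\le C_f\sup_\ep\|T\|_{s,\ep}.
\]
\end{lemma}

\pf Write $K=\Gamma(1-s)^{-1}\int_0^\infty e^{-t(\tau+\ep)}t^{-s}\,dt$ and take the Fourier transform of each Gaussian. This gives $\|T\|^2_{s,\ep}=\int|\hat T|^2w_{s,\ep}\,d\zeta$, where
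\[
w_{s,\ep}(\zeta)=\frac1{\Gamma(1-s)}\int_0^\infty(2\pi t)^{-N/2}e^{-|\zeta|^2/2t-t\ep}\,t^{-s}\,dt>0 .
\]
As $\ep$ decreases to $0$, the weight increases to $c_s|\zeta|^{-2\sigma}$. Here $2\sigma=N-2+2s\le N-1$, and $c_s$ is continuous and positive for $s\in[0,\frac12]$. Therefore
\[
\sup_\ep\|T\|^2_{s,\ep}=c_s\int|\hat T|^2|\zeta|^{-2\sigma}\,d\zeta .
\]
This is comparable to the squared Sobolev norm $\|T\|^2_{H^{-\sigma}}$, uniformly in $s$. Indeed, only the region $|\zeta|\le1$ needs checking. There $|\zeta|^{-2\sigma}$ is uniformly integrable, and $|\hat T(\zeta)|=|T(\chi e^{-i\zeta\cdot x})|\le C\|T\|_{H^{-\sigma}}$ for a fixed cutoff $\chi$ equal to $1$ near $M$. The lemma follows, since multiplication by $\chi f$ is bounded on $H^{-\sigma}$, uniformly for bounded $\sigma$. \epf

\begin{thebibliography}{99}

\bibitem{AS1} C. Arezzo and J. Sun, \emph{A variational characterization of $J$-holomorphic curves}, arXiv:1211.7016.

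\bibitem{AS2} C. Arezzo and J. Sun, \emph{A variational characterization of complex submanifolds}, Math. Ann. 366 (2016), 249--277.

\bibitem{CP} J. Cao and M. P\u aun, \emph{Remarks on relative canonical bundles and algebraicity criteria for foliations in K\"ahler context}, arXiv:2502.02183.

\bibitem{CKM} D. R. Cheng, S. Karigiannis and J. Madnick, \emph{A variational characterization of calibrated submanifolds}, arXiv:2204.08591.

\bibitem{DSS} C. De Lellis, E. Spadaro and L. Spolaor, \emph{Regularity theory for $2$-dimensional almost minimal currents III: blowup}, arXiv:1508.05510.

\bibitem{D1} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{D2} J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. 37 (1993), 323--374.

\bibitem{DP} J.-P. Demailly and M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

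\bibitem{DL} T.-C. Dinh and M. Lawrence, \emph{Polynomial hulls and positive currents}, Ann. Fac. Sci. Toulouse Math. 12 (2003), 317--334.

\bibitem{DNN} T.-C. Dinh, D.-B. Nguyen and V.-A. Nguy\^en, \emph{Siu's analyticity theorem for positive pluriharmonic currents}, arXiv:2606.29680.

\bibitem{DNS} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, \emph{Unique ergodicity for foliations on compact K\"ahler surfaces}, Duke Math. J. 171 (2022), 2627--2698.

\bibitem{DW} A. Doan and T. Walpuski, \emph{Castelnuovo's bound and rigidity in almost complex geometry}, arXiv:1809.04731.

\bibitem{El} F. Elkhadhra, \emph{Poincar\'e-Lelong formula, $J$-analytic subsets and Lelong numbers of currents on almost complex manifolds}, arXiv:1211.0106.

\bibitem{FS} J. E. Forn\ae ss and N. Sibony, \emph{Harmonic currents of finite energy and laminations}, Geom. Funct. Anal. 15 (2005), 962--1003.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{An intrinsic characterization of K\"ahler manifolds}, Invent. Math. 74 (1983), 169--198.

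\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Ou} W. Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem{RT} T. Rivi\`ere and G. Tian, \emph{The singular set of 1-1 integral currents}, Ann. of Math. 169 (2009), 741--794.

\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Siu} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974), 53--156.

\bibitem{Sk} H. Skoda, \emph{Prolongement des courants, positifs, ferm\'es de masse finie}, Invent. Math. 66 (1982), 361--376.

\bibitem{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

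\bibitem{TWZZ} Q. Tan, H. Wang, J. Zhou and P. Zhu, \emph{On tamed almost complex four manifolds}, arXiv:1712.02948.

\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
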